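# Localization statistics of many-body fermionic eigenstates: A mobility edge at infinite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether localized and extended states can each form a finite fraction of a many-body spectrum. Huang, Vu, Das Sarma, and Li excluded such an infinite-temperature many-body mobility edge (MBME) for noninteracting fermions and suggested that interacting systems have none either. We prove that short-range interactions can produce one. In a chain of fermions coupled to constrained spins, with couplings independent of the system size, asymptotically half of the eigenstates have exactly uniform density and half retain a finite memory of a density pattern. The two classes dominate on opposite sides of the spectral center. We also prove two exclusion theorems. Noninteracting fermions have no MBME at any nonzero temperature. For arbitrary short-range interactions, an infinite-temperature MBME requires a finite loss of memory on time scales at least comparable to the Lieb-Robinson time of the sample.

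## I. Introduction

Disorder can localize a quantum particle [1], and it can prevent an interacting system from thermalizing [2]. For one particle, localized and extended states can each occupy a finite fraction of the spectrum, with a single-particle mobility edge (SPME) between them. The existence of a many-body analog has long been disputed.

Following Ref. [3], we distinguish two versions. A *temperature-dependent* MBME separates two ranges of energy density. It does not require both kinds of states to be common, because almost all states of a chain of length $L$ lie within $O(\sqrt L)$ of the spectral center. An *infinite-temperature* MBME requires both kinds to form finite fractions of all eigenstates, or of all randomly drawn initial states. The possibility of an edge inside the central window was raised in Ref. [4].

Huang, Vu, Das Sarma, and Li [3] proved a central limit theorem for the additive conserved quantities of noninteracting fermions. They used it to exclude an MBME at infinite and high temperature (see also Ref. [5]). Their theorem does not cover the many-body inverse participation ratio (MIPR), which is not additive. With interactions they controlled three moments of the spectrum, and they suggested that neither kind of MBME exists. Gaussian laws for the energy of local interacting systems are known [6], but they do not determine the eigenstates. De Roeck *et al.* [7] argued against a temperature-dependent MBME in generic systems.

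Two constructions point the other way. Yin, Nandkishore, and Lucas [8] proved low-energy localization for few-body Hamiltonians that are not geometrically local. Tu, Li, and Das Sarma [9] obtained a finite-temperature MBME in a chain with a hierarchy of ever weaker bonds. In each of their phases, states of the opposite kind form a vanishing fraction. To our knowledge, no short-range example of an infinite-temperature MBME was known.

In this work we give such an example, and we prove restrictions that any example must obey. Section II presents the model and our main result, Theorem 1. Section III extends the noninteracting result of Ref. [3] to the MIPR itself and to all nonzero temperatures. Section IV treats arbitrary short-range interactions, and Section V discusses the scope of the results. The technical proofs are in the Appendices.

## II. Constrained interaction

For $N$ fermions on $M$ sites, with filling $\nu=N/M$ and site densities $\bar n_j$, the MIPR of Refs. [3,10] can be written as

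$$\mathcal I=\frac1{M\nu(1-\nu)}\sum_{j=1}^M(\bar n_j-\nu)^2. \tag{1}$$

It vanishes for a uniform density and equals one for a Fock state. We also apply it to time-averaged densities.

### A. The model and its mobility edge

Take a ring of $L\ge5$ cells. Cell $x$ contains a two-level spin $\sigma_x\in\{0,1\}$, the fermion sites $2x$ and $2x+1$, and, for $x<L$, a three-level spin $g_x\in\{0,1,2\}$. Cell 1 also contains fermion site 1. Thus $M=2L+1$, and we fix $N=L$.

For a permutation $\pi$ of the fermion sites, let $\hat\pi$ be the unitary that fixes the vacuum and obeys $\hat\pi c_j^\dagger\hat\pi^\dagger=c^\dagger_{\pi(j)}$. Let $\gamma_x$ be the three-cycle $(2x-1,\,2x,\,2x+1)$. The spin operators are

$$D_x=|101\rangle\langle110|\quad\text{on }(\sigma_{x-1},\sigma_x,\sigma_{x+1}),$$

$$R_x=|1\rangle\langle0|+|2\rangle\langle1|,\qquad Z_x=|0\rangle\langle2|\quad\text{on }g_x,$$

with the indices of $\sigma$ taken modulo $L$. The Hamiltonian is

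$$H=\mu Q+V-K-K^\dagger,\qquad Q=\sum_x\left(\sigma_x-\tfrac12\right), \tag{2}$$

$$K=\sum_{x=1}^{L-1}D_x+D_LR_1\hat\gamma_1+\sum_{x=2}^{L-1}Z_{x-1}R_x\hat\gamma_x+e^{i\phi}Z_{L-1}\hat\gamma_L,$$

$$V=\sum_{x=1}^L u_x\left(\sigma_x-\tfrac12\right)+\sum_{x=1}^{L-1}\left\{v_x(g_x-1)+w_x\left[(g_x-1)^2-\tfrac23\right]\right\}.$$

The fields $u_x,v_x,w_x$ are independent and uniform in $[-1,1]$, and $\phi$ is an independent uniform phase. Every term acts within three consecutive cells. The kinetic terms are the same everywhere except at the junction of cells $L$ and 1. Both $N$ and $Q$ are conserved, and we take eigenstates to have definite $Q$.

We call the term of $K$ containing $\hat\gamma_x$ *stroke* $x$. The $g$ spins form a binary counter, which advances when a $\sigma$ particle crosses the junction. Each stroke permutes three fermion sites.

The ingredients have precedents. The moves $D_x$ define the particle-conserving East model, which has a continuous freezing transition at half filling [11]. The counter is of the type used in breakdown models [12]. Attaching gates to the moves of a clock, so that closed loops act as fluxes, is the idea behind space-time and periodic Feynman-Kitaev Hamiltonians [13]. Here we combine them so that the sign of $Q$, which is typically only of order $\sqrt L$, controls the whole fermion chain.

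A *Krylov sector* is the span of a connected component of product basis states under $H$. A *sector eigenbasis* is an orthonormal eigenbasis in which each vector lies in one Krylov sector. Some such convention is needed because $H$ is degenerate. This is the choice made by a generic infinitesimal potential on the fermions (Appendix B). "Almost all" will mean all but a fraction exponentially small in $L$.

**Theorem 1.** *There is an absolute constant $\mu_0$ such that, for $\mu\ge\mu_0$, the following hold with probability one for all large $L$.*

*(a) Every eigenstate with $0<Q<L/2$ has $\mathcal I=0$. So does the infinite-time average of every initial state in these sectors. Moreover, fix $r$ and $\delta>0$. At each energy level of these sectors, almost all states of a sector eigenbasis have a reduced density matrix within $\delta$ of the maximally mixed state on every set of $r$ fermion sites.*

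*(b) At each energy level with $Q\le0$, almost all states of a sector eigenbasis have $\mathcal I\ge1/4$. For each initial spin configuration with $Q\le0$, almost all initial fermion configurations have $\mathcal I\ge1/4$ in the infinite-time average.*

*(c) The classes in (a) and (b) each contain a fraction $1/2+o(1)$ of all states. Fix $0<|\varepsilon|\le\mu/4$ and $0<\delta\le|\varepsilon|/2$. Almost all eigenstates with $|E/L-\varepsilon|\le\delta$ belong to class (a) if $\varepsilon>0$, and to class (b) if $\varepsilon<0$.*

The MIPR therefore jumps at $\varepsilon=0$, the infinite-temperature energy density. The dynamical statements do not depend on any choice of eigenbasis. The energy also sorts the states inside the central window: the sign of $E$ predicts the class for all but a fraction $O(\mu^{-2/3})+o(1)$ of the eigenstates. We prove this and part (c) in Appendix D.

### B. Reduction to a flux

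Define the permutations

$$W_1=\gamma_1,\qquad W_x=\gamma_xW_{x-1}^2,\qquad W=W_L. \tag{3}$$

Each $W_x$ is a single cycle on $\{1,\dots,2x+1\}$. Indeed, the square of a cycle of odd length is a cycle on the same set, and the product of two cycles sharing exactly one point is a cycle on their union. Hence $W$ is an $M$-cycle and $\hat W^M=1$.

Call $m\in\mathbb Z^L$ *admissible* if

$$g_x=m_x-2m_{x+1}\in\{0,1,2\}\qquad(1\le x<L). \tag{4}$$

Every configuration $g$ comes from an admissible $m$, which is unique once $m_L$ is chosen. Stroke $x$ raises $m_x$ by one, and the counter permits it exactly when the result is admissible. Along any path, the change $\Delta m_x$ is thus the net number of strokes $x$. Set

$$G(g)=W_1^{g_1}\cdots W_{L-1}^{g_{L-1}},\qquad \Gamma(m)=G(g)\,W^{m_L}.$$

If stroke $x$ takes $m$ to $m'$, then

$$\Gamma(m')=\gamma_x\Gamma(m). \tag{5}$$

For $x=1$ this is immediate. For $x>1$, the stroke replaces the factor $W_{x-1}^2$ by $W_x=\gamma_xW_{x-1}^2$, and $\gamma_x$ commutes with $W_y$ for all $y\le x-2$.

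Now conjugate $H$ by the unitary $\sum_g|g\rangle\langle g|\otimes\hat G(g)$. By Eq. (5), this removes $\hat\gamma_x$ for $x<L$ and replaces $\hat\gamma_L$ by $\hat W$. Therefore

$$H\cong\bigoplus_{\mathcal K}H_{\mathcal K}\big(e^{i\phi}\hat W\big). \tag{6}$$

Here $\mathcal K$ runs over the connected components of spin configurations $a=(\sigma,g)$. The matrix $H_{\mathcal K}(z)$ is Eq. (2) restricted to $\mathcal K$, with the $\hat\gamma_x$ deleted and $e^{i\phi}$ replaced by $z$. The fermions enter only as a flux.

We use three lemmas, proved in Appendices A–C.

**Lemma 1.** *(i) Any two admissible vectors are joined by admissible forward and backward strokes that change only the coordinates in which the two differ.*

*(ii) If $Q\le0$, every path of spin configurations has $|\Delta m_1|\le L/2$, and every closed path has $\Delta m=0$.*

*(iii) If $0<Q<L/2$, every component contains a closed path with $\Delta m_L=1$.*

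**Lemma 2.** *With probability one, for all $L$ and $\mathcal K$, the spectrum of $H_{\mathcal K}(e^{i\phi})$ is simple. If $0<Q<L/2$, the matrices $H_{\mathcal K}(e^{i\phi}\omega)$ for distinct $M$th roots of unity $\omega$ have disjoint spectra.*

**Lemma 3.** *Let $P$ be a doubly stochastic $M\times M$ matrix and let $b\in[0,1]^M$. Let $s_k\in\{0,1\}$ be independent with means $f_k$, and put $F=\|Ps-b\|^2/M$. Then*

$$\mathbb EF=\frac1M\sum_{j,k}f_k(1-f_k)P_{jk}^2+\frac{\|Pf-b\|^2}{M},\qquad \Pr(|F-\mathbb EF|\ge\delta)\le2e^{-M\delta^2/2}.$$

*If $\sum_kf_k=N$ is an integer, then $\Pr(\sum_ks_k=N)\ge1/(M+1)$.*

### C. The extended states

Let $\psi$ be an eigenstate with $0<Q<L/2$, and write $\psi=\sum_a|a\rangle\otimes\hat G(g)\xi_a$. By Eq. (6) and Lemma 2, all $\xi_a$ within one component lie in the same eigenspace of $\hat W$.

An eigenvector of $\hat W$ has uniform density, because $W$ visits every site. The permutation $G(g)$ preserves uniformity, and different spin configurations do not interfere in $\langle n_j\rangle$. Hence $\bar n_j=\nu$ on every site and $\mathcal I=0$.

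An infinite-time average is a mixture of eigenstates, so it is uniform as well. The statement about $r$ sites is proved in Appendix C, which completes Theorem 1(a).

### D. The localized states

Let $Q\le0$. By Lemma 1(ii), we can choose a single-valued function $m(a)$ on $\mathcal K$ that follows the strokes. By Eq. (5), each fermion configuration $s$ then labels a Krylov sector, consisting of the states

$$\psi=\sum_{a\in\mathcal K}\chi(a)\,|a\rangle\otimes\hat\Gamma\big(m(a)\big)|s\rangle. \tag{7}$$

The Hamiltonian acts on $\chi$ as $H_{\mathcal K}(e^{i\phi})$, independently of $s$. The density of this state is

$$\bar n_j=\sum_kP_{jk}s_k,\qquad P_{jk}=\sum_{a:\ \Gamma(m(a))k=j}|\chi(a)|^2. \tag{8}$$

The matrix $P$ is doubly stochastic. We show that almost every row has at most five nonzero entries, whatever $\chi$ is.

Compare any two configurations in $\mathcal K$. Lemma 1(ii) gives $|\Delta m_1|\le L/2$, and Eq. (4) gives $|\Delta m_{x+1}|\le|\Delta m_x|/2+1$. By induction,

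$$|\Delta m_x|<2+L/2^x. \tag{9}$$

For $\log_2L\le x<L$, the integer $m_x$ therefore lies among three consecutive values. By Eq. (4), an even $m_x$ allows two values of $m_{x+1}$ and an odd $m_x$ allows one. So the pair $(m_x,m_{x+1})$ takes at most five values.

Site $2x$ is moved only by $\gamma_x$, and site $2x+1$ only by $\gamma_x$ and $\gamma_{x+1}$. By Lemma 1(i) and Eq. (5), $\Gamma(m)^{-1}(2x)$ depends only on $m_x$, and $\Gamma(m)^{-1}(2x+1)$ depends only on $(m_x,m_{x+1})$. Rows $2x$ and $2x+1$ of $P$ thus have at most three and five nonzero entries, respectively. Each row sums to one, so

$$\frac1M\sum_{j,k}P_{jk}^2\ge\frac12\left(\frac13+\frac15\right)-o(1)=\frac4{15}-o(1). \tag{10}$$

Apply Lemma 3 with $f_k=b_k=\nu$, and condition on $\sum_ks_k=N$. Since $4/15>1/4$, almost all $s$ give $\mathcal I\ge1/4$, uniformly in $\chi$.

By Lemma 2, the sector eigenstates are given by Eq. (7), with the same eigenvectors $\chi$ for every $s$. This proves the first claim of Theorem 1(b). An initial product state with a given spin configuration evolves within Eq. (7), with $\chi$ again independent of $s$. Replacing $|\chi(a)|^2$ by its time average proves the second claim.

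## III. Noninteracting fermions

The coexistence in Theorem 1 needs interactions. Consider any single-particle Hamiltonian with orthonormal orbitals $\varphi_\alpha$ and energies $|\lambda_\alpha|\le B$. We assume nothing about its range, its dimension, or an SPME. Let $I_\alpha=\sum_j|\varphi_\alpha(j)|^4$, and let $\bar I$ be the mean of $I_\alpha$.

For real $\beta$, put $f_\alpha=1/(1+e^{\beta\lambda_\alpha-\kappa})$, with $\kappa$ fixed by $\sum_\alpha f_\alpha=N$. The thermal energy and density profile are

$$E_\beta=\sum_\alpha f_\alpha\lambda_\alpha,\qquad \rho_j=\sum_\alpha f_\alpha|\varphi_\alpha(j)|^2.$$

At finite temperature, a potential makes $\rho_j$ nonuniform even when all orbitals are extended. We therefore also consider the connected MIPR $\mathcal I_c$, obtained from Eq. (1) by replacing $\bar n_j-\nu$ with $\bar n_j-\rho_j$. Define

$$\mathcal L(\beta)=\frac{\sum_\alpha f_\alpha(1-f_\alpha)I_\alpha}{M\nu(1-\nu)},\qquad \mathcal D(\beta)=\frac{\sum_j(\rho_j-\nu)^2}{M\nu(1-\nu)}. \tag{11}$$

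**Theorem 2.** *Let $\Delta=B\sqrt{\tfrac12M\ln(4M+4)}$. Among the $N$-particle Slater eigenstates with $|E-E_\beta|\le\Delta$, the fraction with $|\mathcal I_c-\mathcal L|\ge\delta$ or $|\mathcal I-\mathcal L-\mathcal D|\ge\delta$ is at most*

$$8(M+1)\exp\left[2|\beta|\Delta-\tfrac12M\delta^2\nu^2(1-\nu)^2\right]. \tag{12}$$

*Furthermore, $\mathcal L(0)=\bar I$, and*

$$\left|\frac{d\ln\mathcal L}{d\beta}\right|\le2B,\qquad\left|\frac{d\mathcal D}{d\beta}\right|\le\frac B{\nu(1-\nu)}. \tag{13}$$

The proof is in Appendix C. At $\beta=0$, the mean agrees with the relation to the single-particle IPR noted in Refs. [3,10].

Both MIPRs thus concentrate exponentially in every energy shell, around functions that are Lipschitz uniformly in $M$. In addition,

$$e^{-2B|\beta|}\,\bar I\le\mathcal L(\beta)\le e^{2B|\beta|}\,\bar I.$$

The connected MIPR vanishes in the thermodynamic limit at one nonzero temperature if and only if it vanishes at all of them. This excludes an MBME at every energy density strictly inside the spectrum. Indeed, the entropy is at most $M\ln2$, so $E_\beta$ lies within $M\ln2/|\beta|$ of a spectral edge, and every such energy density is reached at bounded $\beta$.

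## IV. Fermions with short-range interaction

Now let $H$ be any number-conserving Hamiltonian with bounded couplings and finite range, on a $d$-dimensional cube or torus of $M$ sites. Spins of bounded dimension may be attached to the sites, as in Eq. (2). We keep $\nu$ away from 0 and 1.

Let $\tau$ be the normalized trace in the $N$-particle space, and define

$$A_j^T=\frac1T\int_0^T\frac{n_j(t)-\nu}{\sqrt{\nu(1-\nu)}}\,dt,\qquad q_T=\frac1M\sum_j\tau\big[(A_j^T)^2\big]. \tag{14}$$

The number $q_T$ is the density autocorrelation averaged up to time $T$. For an initial product basis state $s$, the time-averaged density has the MIPR $\mathcal I_T(s)=M^{-1}\sum_j\langle s|A_j^T|s\rangle^2$.

**Theorem 3.** *Let $\eta_T=C\sqrt{(T+\ln M)^d/M}$, for a suitable $C$ independent of $T$ and $M$. The standard deviation of $\mathcal I_T$ over product basis states is at most $\eta_T$. For the uniform average $\mathbb E$ over any orthonormal eigenbasis,*

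$$\mathbb E(\mathcal I-q_T)_+\le\eta_T,\qquad \mathbb E|\mathcal I-q_T|\le(q_T-\mathbb E\mathcal I)+2\eta_T. \tag{15}$$

The proof is in Appendix E. The error $\eta_T$ vanishes for $T=o(M^{1/d})$, that is, before a signal can cross the sample. On these time scales, random initial states cannot split into two classes.

For a nondegenerate spectrum, $\mathbb E\mathcal I=q_\infty$. The difference $q_T-\mathbb E\mathcal I$ is then the memory lost after time $T$. If it tends to zero for some $T=o(M^{1/d})$, the eigenstate MIPR concentrates and there is no infinite-temperature MBME. This covers every system whose autocorrelation reaches its final value on such a time scale, whether that value is zero or positive.

Conversely, suppose that a finite fraction of eigenstates has $\mathcal I\ge b>0$ and a fraction $p>0$ has $\mathcal I\to0$. Then Eq. (15) gives

$$q_T\ge b-o(1),\qquad q_T-\mathbb E\mathcal I\ge pb-o(1)\qquad\text{for all }T=o(M^{1/d}).$$

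The long-time and thermodynamic limits must therefore fail to commute. Such a failure was discussed in a different setting in Ref. [14]. The model of Section II realizes it in half of its Hilbert space.

## V. Discussion

The conclusion of Ref. [3] for noninteracting fermions holds at every nonzero temperature and for the MIPR itself. It extends to interacting systems at infinite temperature whenever no memory is lost at late times. Without that condition it fails, by Theorem 1. No general argument based only on locality and central limit behavior can therefore exclude an infinite-temperature MBME.

The model has clear limitations. It uses auxiliary spins, exact kinetic constraints, and a special junction, and we do not claim stability under generic perturbations. Its localization comes from Hilbert-space fragmentation, and its thermal behavior is established for the fermion observables only. It is consistent with the argument of Ref. [7] for generic systems, and it does not decide the fate of the interacting $t_1$-$t_2$ chain studied in Ref. [3]. Theorem 3 reduces the infinite-temperature question for that chain, with short-range interactions, to the late-time decay of a two-point function in the following sense: if there is no such decay, there is no edge.

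## Appendix A: Paths of spin configurations

We prove Lemma 1.

*Part (i).* The admissible set is closed under the coordinatewise minimum. It is therefore enough to join $m$ to $m'$ when $m\le m'$ and $m\ne m'$.

Let $y$ be the smallest index with $m_y<m'_y$. If $y>1$, then $g_{y-1}=g'_{y-1}+2(m'_y-m_y)\ge2$, so $g_{y-1}=2$. If $y=L$ or $g_y\le1$, stroke $y$ is admissible. Otherwise $g_y=2$, and

$$2(m'_{y+1}-m_{y+1})=(m'_y-m_y)+(g_y-g'_y)>0,$$

so the same reasoning applies to $y+1$. We eventually find an admissible stroke that brings $m$ closer to $m'$. Induction finishes the proof.

*Part (ii).* Extend $\sigma$ periodically, and define heights by $S_y-S_{y-1}=2\sigma_y-1$. The move $D_x$ changes only the heights with $y\equiv x\pmod L$, lowering each from $S_{y-2}+2$ to $S_{y-2}$.

Since $S_{y-L}=S_y-2Q\ge S_y$, the minimum $S_*=\min_{y\le0}S_y$ is attained in $-L<y\le0$. Hence $0\le S_0-S_*\le L$. Before and after a move, every changed height is at least as large as an unchanged height to its left. So $S_*$ is conserved.

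Stroke 1 lowers $S_0$ by two, and no other move changes $S_0$. This gives $|\Delta m_1|\le L/2$. Because $S_0-S_*$ is a function of $\sigma$, a closed path has $\Delta m_1=0$. It also has $\Delta m_x=2\Delta m_{x+1}$ by Eq. (4), so $\Delta m=0$.

*Part (iii).* First ignore the counter. There are $k$ zeros in $\sigma$, with $1\le k<L/2$. Assign to each zero the block of ones immediately to its left. A move $110\to101$ transfers one particle from a block of size at least two to the next block.

There are more particles than blocks, so some block has size at least two. A particle can be passed from it to the first empty block on its right, if there is one. Repeating this, we reach a configuration with no empty block.

Let $z_i^0$ be the positions of the zeros in this configuration, with $z^0_{i+k}=z_i^0+L$. We move each zero $i$ leftward to the target $z^0_{i-1}$. A step is allowed when $z_i-z_{i-1}\ge3$, and all gaps remain at least two.

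Suppose that some zero has not arrived and that no such zero can move. An unfinished zero $i$ then has gap two, so

$$z_{i-1}=z_i-2>z^0_{i-1}-2\ge z^0_{i-2}.$$

Thus zero $i-1$ is also unfinished. Going around the ring, all gaps equal two and $L=2k$, a contradiction. The process therefore finishes. It gives a closed path of $\sigma$ that crosses every bond exactly once.

Now restore the counter. Before a forward crossing of the junction, use part (i) to reach an admissible vector with the same $m_1$ and with $m_2=\lfloor m_1/2\rfloor$. Before a backward crossing, use $m_2=\lfloor(m_1-1)/2\rfloor$. These adjustments do not involve stroke 1, and they make the crossing admissible. So every path of $\sigma$ lifts to the full spin system.

Traverse the closed path $2^{L-1}$ times. Then use part (i) once more to make the total change $\Delta m=(2^{L-1},\dots,2,1)$. This change leaves $g$ invariant, so the lifted path is closed and has $\Delta m_L=1$. ∎

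## Appendix B: Splitting of the flux sectors

We prove Lemma 2. Drop the constant $\mu Q$, and multiply the hopping by a parameter $J$. The polynomial $p(E;z)=\det[E-H_{\mathcal K}(z)]$ is monic in $E$. Its coefficients lie in the unique factorization domain $\mathbb C[u,v,w,J,z,z^{-1}]$.

At $J=0$ we have $p=\prod_{a\in\mathcal K}(E-V_a)$, where $V_a$ is linear in the fields. Any given $a$ is the unique minimizer of $V_a$ for suitable real fields. In particular, the $V_a$ are distinct, so the discriminant of $p$ is not identically zero.

Let $0<Q<L/2$ and $\omega\ne\omega'$. Suppose that the resultant of $p(E;z\omega)$ and $p(E;z\omega')$ vanishes identically. The two polynomials then have a common monic factor $F$ of positive degree in $E$. At $J=0$, this factor is divisible by $E-V_a$ for some $a$.

Choose fields for which $a$ is the unique minimizer, set $z=\omega^{-1}$, and take $J>0$ small. Then $F$ has a root near $V_a$. This root must be the ground-state energy of both $H_{\mathcal K}(1)$ and $H_{\mathcal K}(\zeta)$, where $\zeta=\omega'/\omega\ne1$.

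Let $\chi$ be a ground state of $H_{\mathcal K}(\zeta)$. The inequality

$$\langle\chi,H_{\mathcal K}(\zeta)\chi\rangle\ge\langle|\chi|,H_{\mathcal K}(1)|\chi|\rangle$$

holds edge by edge, and equality is now forced. By the Perron-Frobenius theorem, $|\chi|$ is strictly positive. Equality then requires the phase of $\chi$ to be multiplied by $\zeta$ across each forward stroke $L$ and to be constant across all other edges. The closed path of Lemma 1(iii) gives $\zeta=1$, a contradiction.

The discriminant and the resultants are thus nonzero. They are homogeneous in $(u,v,w,J)$, so they remain nonzero at $J=1$. With $z=e^{i\phi}$, each vanishes only on a set of measure zero. There are countably many choices of $L,\mathcal K,\omega,\omega'$, which proves the lemma. ∎

The discriminant argument also applies to the full $H$ with an added potential $\sum_jh_jn_j$, since its diagonal entries are then distinct linear forms. A generic potential of this kind, however weak, removes all degeneracies at fixed $Q$ while preserving the Krylov sectors.

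## Appendix C: Concentration of the densities

We use McDiarmid's inequality [15]. If changing the $k$th of several independent variables changes $F$ by at most $d_k$, then

$$\Pr(|F-\mathbb EF|\ge\delta)\le2\exp\Big(-2\delta^2\Big/\sum_kd_k^2\Big).$$

*Proof of Lemma 3.* The mean follows from independence. Changing $s_k$ changes $(Ps)_j$ by $P_{jk}$, and $|(Ps)_j-b_j|\le1$. Hence $d_k\le2\sum_jP_{jk}/M=2/M$, which gives the tail bound. If a sum of independent Bernoulli variables has an integer mean, that integer is a most probable value [16]. This gives the last claim. ∎

*Proof of Theorem 2.* A Slater eigenstate with occupations $s_\alpha$ has $\bar n=Ps$, where $P_{j\alpha}=|\varphi_\alpha(j)|^2$ is doubly stochastic. Draw the $s_\alpha$ independently with means $f_\alpha$.

Lemma 3, with $b_j=\rho_j$ and with $b_j=\nu$, gives the means $\mathcal L$ and $\mathcal L+\mathcal D$. It bounds the probability of either deviation by $4\exp[-M\delta^2\nu^2(1-\nu)^2/2]$.

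McDiarmid's inequality also gives $\Pr(|E-E_\beta|>\Delta)\le1/(2M+2)$. The $N$-particle shell therefore has probability at least $1/(2M+2)$. Within the shell the weights are proportional to $e^{-\beta E}$, so they differ by a factor of at most $e^{2|\beta|\Delta}$. Passing to the uniform measure on the shell gives Eq. (12).

Differentiating $\sum_\alpha f_\alpha=N$ shows that $d\kappa/d\beta$ is a weighted average of the $\lambda_\alpha$. Hence $|df_\alpha/d\beta|\le2Bf_\alpha(1-f_\alpha)$. It follows that

$$\left|\frac{d}{d\beta}\ln[f_\alpha(1-f_\alpha)]\right|\le2B,\qquad\left|\frac{d\rho_j}{d\beta}\right|\le\frac B2.$$

These bounds imply Eq. (13). At $\beta=0$ we have $f_\alpha=\nu$, so $\mathcal L(0)=\bar I$. ∎

*Reduced density matrices in Theorem 1(a).* Since $\gcd(N,M)=1$, every fermion configuration has an orbit of length $M$ under $W$. By Lemma 2, a sector eigenstate has the form

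$$\sum_a\chi(a)|a\rangle\otimes\hat G(g)\xi,\qquad\xi=\frac1{\sqrt M}\sum_{k=0}^{M-1}\omega^{-k}\hat W^k|s\rangle.$$

Each energy level contains equally many such states for every orbit. As $G(g)$ only permutes sites, it suffices to prove the claim for $\xi$, for almost all $s$.

For distinct sites $j_1,\dots,j_l$ with $l\le\max(r,2)$, consider

$$\frac1M\sum_{k=0}^{M-1}\prod_{i=1}^ls_{W^kj_i}.$$

For independent occupations of mean $\nu$, this has mean $\nu^l$ and differences $d_k\le l/M$. Apply McDiarmid's inequality, take a union bound over the polynomially many tuples, and condition on $N$. For almost all $s$, all these averages are then within any fixed tolerance of $\nu^l$.

The case $l=2$ shows that distinct members of the orbit differ on about $2\nu(1-\nu)M$ sites, which exceeds $r$. The reduced density matrix of $\xi$ on $r$ sites is therefore diagonal. Its entries follow from the averages above by inclusion-exclusion. They approach $2^{-r}$ because $\nu\to1/2$. ∎

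## Appendix D: Position of the mobility edge

We prove Theorem 1(c). Over all states, $Q+L/2$ is binomial with parameters $L$ and $1/2$. This gives the two fractions $1/2+o(1)$.

Put $H'=H-\mu Q$. It commutes with $Q$, and $\|H'\|\le C_0L$ for an absolute constant $C_0$. Split $H'$ into an absolute number $k_0$ of sums $H'_i$, each made of at most $L$ bounded traceless terms with disjoint supports.

Let $\tau_0$ be the normalized trace over all particle numbers. Convexity of $X\mapsto\ln\tau_0(e^X)$ and Hoeffding's lemma give

$$\ln\tau_0(e^{\theta H'})\le\frac1{k_0}\sum_i\ln\tau_0(e^{k_0\theta H_i'})\le C_1\theta^2L$$

for all real $\theta$, with $C_1$ absolute. The space $N=L$ contains at least a fraction $1/(M+1)$ of all states.

An eigenstate in the window with the wrong sign of $Q$, or with $Q=0$, has $|H'|\ge|\varepsilon|L/2$. By the Chernoff bound, such states form a fraction at most

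$$2(M+1)\,e^{-\varepsilon^2L/(16C_1)} \tag{D1}$$

of the $N$-particle space.

We next bound the size of the window from below. Let $Q_*$ be an allowed value nearest to $\varepsilon L/\mu$. The standard entropy bound on binomial coefficients shows that its sector contains a fraction at least

$$\frac{e^{-4Q_*^2/L}}{L+1}=\frac{e^{-4\varepsilon^2L/\mu^2+O(1)}}{L+1} \tag{D2}$$

of the $N$-particle space.

Let $\tau_*$ be the normalized trace in this sector. Each basis state has at most $4L$ neighbors under $K+K^\dagger$. The $\sigma_x$ are exchangeable, and the $g_x$ are independent. Hence

$$\tau_*(H'^2)\le O(L)+\tfrac14\Big(\sum_xu_x\Big)^2=o(L^2)$$

with probability one, by the law of large numbers. By Chebyshev's inequality, at least half of this sector lies in the window for large $L$.

The ratio of Eq. (D1) to Eq. (D2) is exponentially small if $\mu^2>64C_1$. If also $\mu>8C_0$, the sector $Q=L/2$ has $E>3\mu L/8$ and misses the window. This proves part (c). ∎

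Finally, the same second-moment calculation without fixing $Q$ gives $\tau(H'^2)=O(L)$. The signs of $E$ and $Q$ can disagree only if $|H'|\ge\mu|Q|$. For any $y>0$, the fraction of such states is at most

$$\Pr(|Q|\le y\sqrt L)+\Pr(|H'|\ge\mu y\sqrt L)\le O(y)+O(\mu^{-2}y^{-2})+o(1).$$

Taking $y=\mu^{-2/3}$ gives the bound stated after Theorem 1.

## Appendix E: Self-averaging for interacting fermions

We prove Theorem 3 using two published results.

1. By the Lieb-Robinson bound [17], evolving $n_j$ with only the terms within distance $\ell$ of $j$ causes an error at most $C'e^{(v_{\rm LR}|t|-\ell)/\ell_0}$ in norm. The constants do not depend on $M$.
2. For an urn of $M$ balls of two colors, the laws of $k$ draws with and without replacement differ by at most $4k/M$ in $\ell^1$ norm [18].

By the first result, $A_j^T$ is within $O(1/M)$ of a bounded even operator $B_j$ supported on a ball of $k=O((T+\ln M)^d)$ sites. Let $X_j$ be either $B_j^2$ or the square of the diagonal part of $B_j$.

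The state $\tau$ is diagonal, and its occupations are draws without replacement. By the second result, $X_i$ and $X_j$ have covariance $O(k/M)$ when their balls are disjoint. Only $O(Mk)$ pairs overlap. Therefore $M^{-1}\sum_jX_j$ has variance $O(k/M)$ in the state $\tau$.

The second choice of $X_j$ gives the claim about $\mathcal I_T$. The first choice gives

$$\tau[(Y-q_T)^2]\le\eta_T^2,\qquad Y=\frac1M\sum_j(A_j^T)^2.$$

Time averaging does not change eigenstate expectation values. As in the usual derivation of Mazur-type bounds [19], every eigenstate $\psi$ therefore satisfies

$$\mathcal I(\psi)=\frac1M\sum_j\langle\psi|A_j^T|\psi\rangle^2\le\langle\psi|Y|\psi\rangle.$$

Averaging over the eigenbasis and using the Cauchy-Schwarz inequality gives

$$\mathbb E(\mathcal I-q_T)_+\le\tau[(Y-q_T)^2]^{1/2}\le\eta_T.$$

The second inequality in Eq. (15) follows from $|x|=2x_+-x$. ∎
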